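\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\um}{\underline{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\begin{document}

\title{A sharp finite-sample law for the eigenvectors\\ of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_N$ be the sample covariance matrix of $p$ independent observations in dimension $N$ with population covariance $\Sigma_N$. Ledoit and P\'ech\'e found the limit of $\frac1N\tr[g(\Sigma_N)(S_N-zI)^{-1}]$ for fixed $z$, assuming i.i.d.\ entries with twelve moments. We prove that their formula holds for every $N$, $p$ and $z\in\C^+$ with an error of the optimal order $1/(N\im z)$ and with exponential tails. The constant depends on $\Sigma_N$ only through the logarithm of its condition number, and no regularity of the spectrum is assumed. It suffices that quadratic forms of the observations satisfy a moment bound of order $2+\varepsilon$; a variance bound costs one logarithm. We deduce uniform rates for the overlaps between sample and population eigenvectors, and an oracle inequality for a data-driven correction of the sample eigenvalues.
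\end{abstract}

\section{Introduction and Overview of the Results}

\subsection{Model and main result}

Let $X_1,\ldots,X_p$ be real or complex random vectors of dimension $N$. We study the sample covariance matrix
$$S_N=\frac1p\sum_{k=1}^p\Sigma_N^{1/2}X_kX_k^*\Sigma_N^{1/2}$$
for arbitrary $N,p\ge1$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. Our assumptions are these:
\begin{itemize}
\item $(H_1)$ the vectors $X_k$ are independent and $\E X_kX_k^*=I$;
\item $(H_2)$ there are $r\ge2$ and $\kappa\ge1$ such that $\|X_k^*BX_k-\tr B\|_r\le\kappa\|B\|_F$ for every $k$ and every nonrandom complex matrix $B$;
\item $(H_3)$ $\Sigma_N$ is nonrandom and Hermitian, with eigenvalues $\tau_1\ge\cdots\ge\tau_N>0$.
\end{itemize}
The coordinates of $X_k$ may be dependent. If they are independent and centered, with bounded moments of order $2r$, then $(H_2)$ holds with $\kappa$ independent of $N$ \cite[Lemma B.26]{BSbook}. A random $\Sigma_N$ independent of the $X_k$ is handled by conditioning.

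Let $(\lambda_i,u_i)$ and $(\tau_j,v_j)$ be the eigenvalues and orthonormal eigenvectors of $S_N$ and $\Sigma_N$. Let $H_N$ be the empirical distribution of the $\tau_j$, and put $R_N(z)=(S_N-zI)^{-1}$. The Stieltjes transform of a measure $\mu$ is $m_\mu(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$. The relative position of the two eigenbases is described by the functionals
$$\Theta_N^g(z)=\frac1N\tr\left[g(\Sigma_N)R_N(z)\right]=\frac1N\sum_{i,j}\frac{|u_i^*v_j|^2\,g(\tau_j)}{\lambda_i-z},\qquad z\in\C^+ .$$
The case $g\equiv1$ is the subject of the Mar\v{c}enko--Pastur theorem \cite{MP,S95}. The general case is the main result of Ledoit and P\'ech\'e, which we recall.

\begin{theo}[\cite{LP}]\label{theo:LP}
Suppose that the coordinates of the $X_k$ are i.i.d., centered, with unit variance and bounded twelfth moment. Suppose that $p/N\to\gamma>0$, that all $\tau_j$ lie in a fixed interval $[h_1,h_2]\subset(0,\infty)$, and that $H_N\to H$ weakly. Let $g$ be bounded, with finitely many discontinuities, none at an atom of $H$.\footnote{This last proviso is not stated in \cite{LP}. It is needed, as $\Sigma_N=(1+N^{-1})I$ and $g=\bone_{(1,2]}$ show.} Then, for $z\in\C^+$, almost surely
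\begin{equation}\label{eq:LP}
\Theta_N^g(z)\longrightarrow\int\frac{g(\tau)\,dH(\tau)}{\tau[1-\gamma^{-1}-\gamma^{-1}z\,m_F(z)]-z},
\end{equation}
where $F$ is the Mar\v{c}enko--Pastur law with parameters $(\gamma,H)$.
\end{theo}

This theorem has since been made quantitative in two directions. The first lets $\eta=\im z$ tend to zero. Knowles and Yin \cite{KY} obtained the error $N^{\varepsilon}/(N\eta)$ for $g\equiv1$, and Latimer and Robinson \cite{LR} for $g(\tau)=\tau$. Lin and Pan \cite{LinPan} and Nykyforchyn \cite{Ny} treat general test matrices as well as individual overlaps. Fan, Ma, Paquette and Wang \cite{FMPW} and Ma and Misiakiewicz \cite{MM} allow dependent coordinates. These local laws assume moments of all orders, or concentration with overwhelming probability. They are also confined to \emph{regular} parts of the spectrum, where the density is bounded below or has an isolated square-root edge. This excludes cusps, small gaps and critical spikes. Bounds without the factor $N^\varepsilon$ are known for Wigner matrices \cite{CMS,GNT} and for $\Sigma_N=I$ \cite{KM}. For additively deformed Wigner matrices, arbitrary deformations are studied in \cite{CEH}.

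The second direction weakens the assumptions and stays at coarser scales. Louart \cite{Lo} works with finitely many moments of quadratic forms. Stark and D\"ornemann \cite{SD} obtain the error $O_\PP(1/N)$ under four moments and without regularity, for $z$ in a fixed compact set. Cheng \cite{Ch} proves dimension-free mesoscopic bounds and leaves the optimal local law open in that setting.

Our main result gives the optimal error at all scales under assumptions of the second kind. Let $\bar F_N$ be the Mar\v{c}enko--Pastur law with parameters $(p/N,H_N)$, and let $\um=\um(z)$ be the unique solution in $\C^+$ of
\begin{equation}\label{eq:MP}
z=-\frac1{\um}+\frac1p\sum_{j=1}^N\frac{\tau_j}{1+\tau_j\um}.
\end{equation}
Put $M_N(z)=-(zI+z\um(z)\Sigma_N)^{-1}$. We use three standard facts \cite{S95,SC,BSbook}: $\um$ is the Stieltjes transform of a probability measure on $[0,\infty)$; $\tr M_N=Nm_{\bar F_N}$; and $\bar F_N$ is supported in $[0,(1+\sqrt{N/p})^2\tau_1]$, with no atom except possibly at $0$. The function
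$$\bar\Theta_N^g(z)=N^{-1}\tr[g(\Sigma_N)M_N(z)]$$
is the right-hand side of (\ref{eq:LP}) with $(p/N,H_N)$ in place of $(\gamma,H)$. Finally, set
$$D=N+p,\qquad \ell=\sum_{n=1}^pn^{-r/2},\qquad\Gamma=1+\log\frac{\tau_1}{\tau_N},\qquad
[A]=\min\left\{\Gamma\|A\|,\ \tau_1\|\Sigma_N^{-1/2}A\Sigma_N^{-1/2}\|\right\}.$$
Note that $1\le\ell\le r/(r-2)$ when $r>2$, and that $\ell\le1+\log p$ in all cases.

\begin{theo}\label{theo:main}
Assume $(H_1)$--$(H_3)$. There is a constant $C$, depending only on $r$ and $\kappa$, such that for every nonrandom matrix $A$, every $z\in\C^+$ and every $q\ge\ell$,
\begin{equation}\label{eq:main}
\PP\left(\big|\tr A\big(R_N(z)-M_N(z)\big)\big|>\frac{Cq\,[A]}{\im z}\right)\le11e^{-q}.
\end{equation}
The same bound holds with $[A]$ replaced by $\|A\|\log(2+2D\tau_1/\im z)$. In particular, if $r>2$, then for every function $g$, every $z\in\C^+$ and every $q\ge1$,
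\begin{equation}\label{eq:maing}
\big\|\Theta_N^g(z)-\bar\Theta_N^g(z)\big\|_q\le\frac{Cq\,\Gamma\max_j|g(\tau_j)|}{N\im z}.
\end{equation}
\end{theo}

For independent coordinates, (\ref{eq:maing}) needs $4+\varepsilon$ moments, and four moments give it up to a factor $1+\log p$. It covers cusps, spikes, the hard edge $p=N$ and arbitrary ratios $p/N$ with the same constant $C$. For $g(\tau)=\tau$ the factor $\Gamma$ can be dropped, since $[\Sigma_N]=\tau_1$. Theorem \ref{theo:LP} follows by taking $q=\ell+2\log N$ and applying the Borel--Cantelli lemma.

The order $1/(N\im z)$ is the contribution of a single eigenvalue near $z$. It cannot be improved in general: for Gaussian data with $\Sigma_N=I$ and fixed $z$, the variable $N(\Theta_N^1-\bar\Theta_N^1)$ has a nondegenerate Gaussian limit \cite{BS04}. Under their stronger hypotheses, the works cited above also give finer information that we do not address, namely sharper bounds for low-rank $A$ or outside the spectrum, and bounds for individual eigenvectors.

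The proof adds the observations one at a time while the spectral parameter moves along a line. This martingale interpolation was used by Cheng and Montanari \cite{CM} for ridge regression. It is related to the barrier method \cite{SV}, and it is a discrete form of the method of characteristics for local laws \cite{HL,SW}. Three further observations lead to the sharp result. Each jump is bounded by the target error, so low moments yield exponential tails. The noise of a step is controlled by the defect in the Schwarz--Pick inequality for a scalar function, and no stability analysis of (\ref{eq:MP}) is needed. Lastly, the best constant $\Lambda$ in the estimate satisfies $\Lambda\le C\log\Lambda$.

\subsection{Sample vs.~Population Eigenvectors in Finite Samples}

Ledoit and P\'ech\'e use Theorem \ref{theo:LP} to find the limits of
\begin{gather*}
\Phi_N(\lambda,\tau)=\frac1N\sum_{\lambda_i\le\lambda}\sum_{\tau_j\le\tau}|u_i^*v_j|^2,\\
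\Delta_N(\lambda)=\frac1N\sum_{\lambda_i\le\lambda}u_i^*\Sigma_Nu_i,\qquad
\Psi_N(\lambda)=\frac1N\sum_{\lambda_i\le\lambda}u_i^*\Sigma_N^{-1}u_i .
\end{gather*}
As functions of $\lambda$, these have Stieltjes transform $\Theta_N^g$ with $g(t)=\bone_{t\le\tau}$, $t$ and $1/t$ respectively. Let $\bar\Phi_N$, $\bar\Delta_N$, $\bar\Psi_N$ be the distribution functions whose Stieltjes transforms are the corresponding $\bar\Theta_N^g$. For $p\ne N$ they are given by the explicit densities of \cite{LP}, evaluated at $(p/N,H_N)$. For example, $d\bar\Delta_N(\lambda)=\lambda^{-1}|\um(\lambda+i0)|^{-2}d\bar F_N(\lambda)$ on $(0,\infty)$.

\begin{theo}\label{theo:cdf}
Assume $(H_1)$--$(H_3)$. For $q\ge1+\log D$, each of the variables
$$\frac1\Gamma\sup_{\lambda,\tau}|\Phi_N-\bar\Phi_N|,\qquad\frac1{\tau_1}\sup_\lambda|\Delta_N-\bar\Delta_N|,\qquad\frac{\tau_N}\Gamma\sup_\lambda|\Psi_N-\bar\Psi_N|$$
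has $L^q$ norm at most $Cq(\log D)/N$, where $C$ depends only on $r$ and $\kappa$.
\end{theo}

Thus the sum of the optimal corrected eigenvalues $u_i^*\Sigma_Nu_i$ over any spectral window is predicted to within $C\tau_1\log^2D$ with high probability, whatever the matrix $\Sigma_N$. The earlier bound for $g(\tau)=\tau$ was $N^\varepsilon$, for regular spectra \cite{LR}.

\subsection{A Data-Driven Bias Correction for the Sample Eigenvalues}

The function $\bar\Delta_N$ depends on the unknown $H_N$. When $N<p$ we replace it by an observable quantity. Put $t(z)=\sum_i\lambda_i/(\lambda_i-z)$, and let $\hat\mu$ be the measure with an atom of mass $p^2/t'(x)$ at each root $x$ of $t(x)=p$. These roots also underlie the estimators of Mestre \cite{Me}.

Let $l_1<\cdots<l_J$ be the distinct eigenvalues of $S_N$, with multiplicities $n_j$, and let $l_0=-\infty$. Define $s_j=\hat\mu((l_{j-1},l_j])/n_j$. Following an idea of Stein \cite{St}, we make these values monotone: let $\hat h$ minimize $\sum_jn_j(h(l_j)-s_j)^2$ over nondecreasing functions $h$. The estimator $\hat h(S_N)$ has no tuning parameter.

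\begin{theo}\label{theo:oracle}
Assume $(H_1)$--$(H_3)$ and $N\le cp$ with $c<1$. Then
$$\E\left[\frac1N\|\hat h(S_N)-\Sigma_N\|_F^2-\min_{h\ \mathrm{nondecreasing}}\frac1N\|h(S_N)-\Sigma_N\|_F^2\right]\le\frac{C\,\Gamma^2\tau_1^2\log^4p}{N},$$
where $C$ depends only on $r$, $\kappa$ and $c$.
\end{theo}

The minimizing $h$ may depend on both $\Sigma_N$ and the sample. Ledoit and Wolf \cite{LW} proved asymptotic optimality of nonlinear shrinkage without a rate. Lin and Pan \cite{LinPan} obtain rates against the unconstrained oracle, which is a stronger benchmark than ours, for regular spectra and with all moments finite. Theorem \ref{theo:oracle} needs only $r=2$ and no regularity.

\paragraph{}Theorems \ref{theo:main}, \ref{theo:cdf} and \ref{theo:oracle} are proved in Sections \ref{sec:main}, \ref{sec:cdf} and \ref{sec:oracle} respectively.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

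We first estimate the effect of adding one observation. We then sum these effects for a scalar quantity that satisfies a closed recursion, and finally pass to general test matrices.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $r$ and $\kappa$. We write $\E_k$ for the expectation given $\mathcal F_k=\sigma(X_1,\ldots,X_k)$. We pass between tails and moments of a variable $Y\ge0$ as follows. Markov's inequality gives $\PP(Y>e\|Y\|_q)\le e^{-q}$. Conversely, if $\PP(Y>Kq)\le11e^{-q}$ for all $q\ge\ell$, then $\|Y\|_q\lesssim Kq$ for all $q\ge\ell$.

\begin{lemme}\label{lem:rec}
Let $Y_0=0$ and $Y_{k+1}=a_kY_k+\zeta_{k+1}$, where $a_k$ and $\zeta_k$ are complex and $\mathcal F_k$-measurable, and $|\zeta_k|\le1$. Put
$$\Pi_k=\prod_{j<k}\max(1,|a_j|),\qquad V_k=\sum_{j<k}\left(|\E_j\zeta_{j+1}|+\E_j|\zeta_{j+1}|^2\right).$$
With probability at least $1-4e^{-q}$, one has $|Y_k|\le3\Pi_k(q+V_k)$ for all $k$.
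\end{lemme}

\paragraph{Proof of Lemma \ref{lem:rec}}
Write $a_j=b_jc_j$ with $c_j=\min(1,|a_j|)$ and $|b_j|=\max(1,|a_j|)$. Let $P_k=\prod_{j<k}b_j$, which is $\mathcal F_{k-1}$-measurable, and let $K_k=\sum_{j\le k}\zeta_j/P_j$. Since $e^t\le1+t+t^2$ on $[-1,1]$, the process $\exp(\re(uK_k)-V_k)$ is a supermartingale for each $u\in\{\pm1,\pm i\}$. By the maximal inequality, $|K_k|\le\sqrt2(q+V_k)$ for all $k$, outside an event of probability $4e^{-q}$. Moreover
$$Y_{k+1}/P_{k+1}-K_{k+1}=c_k(Y_k/P_k-K_k)-(1-c_k)K_k.$$
By induction $|Y_k/P_k-K_k|\le\max_{j\le k}|K_j|$, and the claim follows. $\square$

\paragraph{}
A \emph{Pick function} is a holomorphic map $P:\C^+\to\C^+$. The Schwarz--Pick lemma states that $|P'(\omega)|\le\im P(\omega)/\im\omega$. Integrating this gives, for $|\omega'-\omega|\le\frac12\im\omega$,
\begin{equation}\label{eq:harnack}
\im P(\omega')\asymp\im P(\omega),\quad|P(\omega')|\asymp|P(\omega)|,\quad|P(\omega')-P(\omega)|\lesssim\frac{|\omega'-\omega|}{\im\omega}\im P(\omega).
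\end{equation}
It also shows that $y\im P(x+iy)$ is nondecreasing in $y$. Hence, for $0<y\le y_*$,
\begin{equation}\label{eq:vertical}
|P(x+iy)-P(x+iy_*)|\le y_*\im P(x+iy_*)\left(\frac1y-\frac1{y_*}\right).
\end{equation}

Fix a nonrandom matrix $Z$ with $\im Z=(Z-Z^*)/2i\ge0$; it will be chosen at the end of the section. For $0\le k\le p$ and $\omega\in\C^+$, define
$$G_k(\omega)=\Big(\frac1p\sum_{j\le k}X_jX_j^*-Z-\omega I\Big)^{-1},\qquad T_k=\tr G_k,\qquad f_k=-\frac1{1+T_k/p}.$$
With $y=\im\omega$ and $J_y=\im Z+yI$, we have $\|G_k\|\le1/y$, $G_k'=G_k^2$, and
\begin{equation}\label{eq:ward}
\im G_k=G_kJ_yG_k^*=G_k^*J_yG_k,\qquad\im f_k=p^{-1}|f_k|^2\im T_k .
\end{equation}
So $T_k$ and $f_k$ are Pick functions. Since $\omega(f_k(\omega)+1)\to-N/p$ at infinity, $f_k+1$ is the Stieltjes transform of a measure $\nu_k$ of mass $N/p$. When $k$ and $\omega$ are understood, we write $I_j=\int|x-\omega|^{-j}d\nu_k(x)$. Then
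\begin{equation}\label{eq:I}
I_2=\frac{\im f_k}y,\qquad y^2I_4\le I_2,\qquad I_2-\re f_k'=2y^2I_4,\qquad|f_k''|\le2\sqrt{I_2I_4}.
\end{equation}

We use the subordination theorem of Biane \cite{Bi} in the following form. If $\nu$ is a finite measure on $\R$ and $\omega\in\C^+$, then $\Omega=\omega+m_\nu(\Omega)$ has a unique solution in $\C^+$, which is holomorphic in $\omega$. After a real translation of $\omega$, this defines $\Omega_k(\omega)$ by
$$\Omega_k=\omega+\frac kpf_0(\Omega_k).$$
We have $\im\Omega_k\ge\im\omega$ and $\Omega_k'=(1-\frac kpf_0'(\Omega_k))^{-1}$. The deterministic approximations and the scalar error are
$$\bar G_k=G_0\circ\Omega_k,\qquad\bar T_k=T_0\circ\Omega_k,\qquad\bar f_k=f_0\circ\Omega_k,\qquad\cE_k=T_k-\bar T_k .$$
For a nonrandom matrix $B\neq0$, put $\rho(y)=\|J_y^{-1/2}BJ_y^{-1/2}\|\le\|B\|/y$. The function $\rho(y)$ is nonincreasing and $y\rho(y)$ is nondecreasing.

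\begin{lemme}\label{lem:ward}
Let $\im\omega=y$, $G=G_k(\omega)$ and $Q=f_kG_k$. For every vector $x$,
\begin{gather}
|x^*GBGx|\le\rho(y)\im(x^*Gx),\qquad\|GBG\|_F\le\rho(y)\|G\|_F,\label{eq:w1}\\
|\tr BG_k'|\le\rho(y)\im T_k,\qquad|\tr B\bar G_k'|\le\rho(y)\im\bar T_k,\label{eq:w2}\\
\|Q\|_F^2\le pI_2,\qquad\|Q'\|_F^2\le pI_4.\label{eq:w3}
\end{gather}
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:ward}}
Write $GBG=(GJ_y^{1/2})(J_y^{-1/2}BJ_y^{-1/2})(J_y^{1/2}G)$. The Cauchy--Schwarz inequality and (\ref{eq:ward}) give the first bounds in (\ref{eq:w1}) and (\ref{eq:w2}). H\"older's inequality with two Schatten $4$-norms gives $\|GBG\|_F\le\rho(y)\|\im G\|_F\le\rho(y)\|G\|_F$.

Next let $t=k/p$ and $\bar G=\bar G_k(\omega)$. Since $\im\Omega_k=y+t\im\bar f_k$, applying (\ref{eq:ward}) at $\Omega_k$ gives
$$\tr\bar GJ_y\bar G^*=\tr\bar G^*J_y\bar G=\im\bar T_k\left(1-\frac tp|\bar f_k|^2\|\bar G\|_F^2\right)\le\frac{\im\bar T_k}{|\Omega_k'|}.$$
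The last step uses $f_0'(\Omega_k)=p^{-1}\bar f_k^{\,2}\tr\bar G^2$. As $\bar G_k'=\Omega_k'\bar G^2$, the same factorization proves the second bound in (\ref{eq:w2}).

Finally, $G_k(\omega)-G_k(\omega')^*=G_k(\omega)(\omega-\overline{\omega'}+2i\im Z)G_k(\omega')^*$. Take the trace and multiply by $f_k(\omega)\overline{f_k(\omega')}/(\omega-\overline{\omega'})$. With $Q_s(\omega)=e^{is\omega}Q(\omega)(\im Z)^{1/2}$, this gives
$$p\int\frac{d\nu_k(x)}{(x-\omega)(x-\overline{\omega'})}=\tr Q(\omega)Q(\omega')^*+2\int_0^\infty\tr Q_s(\omega)Q_s(\omega')^*\,ds.$$
At $\omega'=\omega$ the last term is nonnegative, and so is its mixed derivative in $\omega$ and $\overline{\omega'}$. These two facts give (\ref{eq:w3}). $\square$

\begin{lemme}\label{lem:step}
Let $k<p$ and $\im\omega=y$. Define $\xi^B=\xi^B_{k+1}(\omega)$ by
$$\tr BG_{k+1}=\tr BG_k+p^{-1}f_k\tr BG_k'+\xi^B .$$
Then
\begin{equation}\label{eq:xiB}
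|\xi^B|\le2\rho(y),\qquad|\E_k\xi^B|\lesssim\rho(y)I_2/p,\qquad\E_k|\xi^B|^2\lesssim\rho(y)^2I_2/p.
\end{equation}
For $B=I$ we have $T_{k+1}=T_k+f_k'/f_k+\xi^I$, $|y\xi^I|\le2$, and
\begin{equation}\label{eq:xiI}
|\E_ky\xi^I|+\E_k|y\xi^I|^2\lesssim y\sqrt{I_2I_4}/p+(I_2/p)^{r/2}.
\end{equation}
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:step}}
Write $x=X_{k+1}$, $f=f_k$, $\rho=\rho(y)$ and $\langle K\rangle=p^{-1}(x^*Kx-\tr K)$. Put
$$u=p^{-1}x^*GBGx,\qquad u_0=p^{-1}\tr GBG,\qquad W=1+p^{-1}x^*Gx,\qquad\epsilon=\langle Q\rangle.$$
The Sherman--Morrison formula gives $\xi^B=-u/W-fu_0$. By Lemma \ref{lem:ward}, $|u|\le\rho\im W$ and $|u_0|\le\rho\im(-1/f)$. Hence $|fu_0|\le\rho$ and $|\xi^B|\le2\rho$. Since $-fW=1-\epsilon$,
$$\xi^B=\epsilon_B+\epsilon\,\xi^B,\qquad\text{where }\epsilon_B=f\langle GBG\rangle+fu_0\epsilon,\quad\E_k\epsilon_B=0.$$
By $(H_2)$ and Lemma \ref{lem:ward}, $\E_k|\epsilon|^r\lesssim(I_2/p)^{r/2}$ and $\E_k|\epsilon_B|^2\lesssim\rho^2I_2/p$. The bound on $\E_k|\xi^B|^2$ follows from $|\xi^B|\le|\epsilon_B|+2\rho|\epsilon|$. The bound on $\E_k\xi^B=\E_k\epsilon\xi^B$ then follows from the Cauchy--Schwarz inequality.

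For $B=I$ we have $fu_0=f'/f$, so that $\epsilon_I=\langle Q'\rangle$ and $\E_k|\epsilon_I|^2\lesssim I_4/p$. Separating the cases $|\epsilon|\le\frac12$ and $|\epsilon|>\frac12$, we get
$$|\xi^I|\le2|\epsilon_I|+\frac2y\bone_{|\epsilon|>1/2},\qquad|\xi^I-\epsilon_I|\le2|\epsilon\,\epsilon_I|+\frac2y\bone_{|\epsilon|>1/2}.$$
The Cauchy--Schwarz and Markov inequalities, together with $y^2I_4\le I_2$, give (\ref{eq:xiI}). $\square$

\paragraph{}
We now let the spectral parameter move. Given $0\le n\le p$ and $\omega\in\C^+$, the \emph{characteristic ending at} $(n,\omega)$ is the nonrandom sequence
$$\omega_0=\Omega_n(\omega),\qquad\phi=f_0(\omega_0),\qquad\omega_k=\omega_0-k\phi/p\quad(0\le k\le n).$$
Thus $\omega_n=\omega$. By uniqueness $\Omega_k(\omega_k)=\omega_0$, so $\bar G_k(\omega_k)$ does not depend on $k$. Put
$$y_k=\im\omega_k,\qquad\beta=\im T_0(\omega_0),\qquad L_k=\beta y_k,\qquad\sigma_k=\frac{\im\phi}{py_k},\qquad\chi_k=\cE_k(\omega_k),\qquad e_k=\frac{|\chi_k|}\beta.$$
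Note that $\chi_0=0$. We have $\im\phi=|\phi|^2\beta/p$, and therefore $|\phi|/p\le1/\beta$. For $k<n$ it follows that
\begin{equation}\label{eq:sigma}
\sigma_k=1-\frac{y_{k+1}}{y_k}\le\frac{|\omega_{k+1}-\omega_k|}{y_k}\le\frac1{L_k},\qquad\sigma_k\le\frac1{n-k}.
\end{equation}
Sums along the characteristic will be estimated through
\begin{equation}\label{eq:sum}
\sigma_k\psi(y_k)\le\int_{y_{k+1}}^{y_k}\psi(s)\frac{ds}s\qquad\text{for nonincreasing }\psi\ge0.
\end{equation}
Let $d_k\in[0,1]$ be the value of $y^2I_4/I_2$ at $(k,\omega_k)$.

\begin{lemme}\label{lem:char}
Suppose that $L_n\ge8$ and $k<n$. On the event $\{e_k\le1/4\}$ the following statements hold.

(a) On the disc $|\omega'-\omega_k|\le y_k/2$, one has $|f_k|\asymp|\phi|$, $\im T_k\asymp\beta$ and $I_2\asymp p\sigma_k$. Also $|f_k(\omega_k)-\phi|\le\frac43e_k\im\phi$.

(b) One has $\chi_{k+1}=\alpha_k\chi_k+\zeta_{k+1}$, where $\alpha_k$ is $\mathcal F_k$-measurable and
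\begin{gather}
\alpha_k=1+p^{-1}f_k'(\omega_k)+O\big(\sigma_k(e_k+L_k^{-1})\big),\label{eq:alpha}\\
|y_k\zeta_{k+1}|\lesssim1,\qquad|\E_ky_k\zeta_{k+1}|+\E_k|y_k\zeta_{k+1}|^2\lesssim\sigma_k\sqrt{d_k}+\sigma_k^{r/2}.\label{eq:zeta}
\end{gather}

(c) One has $\tr BG_{k+1}(\omega_{k+1})-\tr BG_k(\omega_k)=\xi_{k+1}^B(\omega_{k+1})+O\big(\sigma_k\rho(y_k)(1+y_k|\chi_k|)\big)$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:char}}
Put $\phi_k=f_k(\omega_k)$ and $\phi_k^+=f_k(\omega_{k+1})$. The definition of $f_k$ gives
\begin{equation}\label{eq:ratio}
\phi/\phi_k=1-\phi\chi_k/p,\qquad|\phi\chi_k/p|\le e_k .
\end{equation}
Hence $|\phi_k|\le\frac43|\phi|$ and $|\phi_k-\phi|=|\phi\phi_k\chi_k|/p\le\frac43e_k\im\phi$. With (\ref{eq:harnack}) this proves (a). Using (\ref{eq:sigma}) we also get
\begin{equation}\label{eq:plus}
|\phi_k^+-\phi|\lesssim(e_k+L_k^{-1})\im\phi .
\end{equation}

Let $\delta_k=p(\phi_k-\phi_k^+)/\phi$, which is the mean of $f_k'$ over the segment $[\omega_{k+1},\omega_k]$. From $T_k=-p-p/f_k$ and (\ref{eq:ratio}),
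$$T_k(\omega_{k+1})-T_k(\omega_k)=-\frac{\phi\,\delta_k}{\phi_k\phi_k^+}=-\frac{\delta_k}{\phi_k^+}\left(1-\frac{\phi\chi_k}p\right).$$
By Lemma \ref{lem:step}, the recursion in (b) holds with
$$\alpha_k=1+\frac\phi{\phi_k^+}\frac{\delta_k}p,\qquad\zeta_{k+1}=\frac{f_k'(\omega_{k+1})-\delta_k}{\phi_k^+}+\xi_{k+1}^I(\omega_{k+1}).$$
On the segment, $I_2$ and $I_4$ are comparable to their values at $\omega_k$. So by (\ref{eq:I}), $|f_k'|\lesssim p\sigma_k$ there, and the oscillation of $f_k'$ is at most a constant times
$$|\phi|\sigma_k\sqrt{d_k}/y_k\le p\sigma_k/L_k.$$
Together with (\ref{eq:plus}) this gives (\ref{eq:alpha}). It also shows that the first term of $y_k\zeta_{k+1}$ is $O(\sigma_k\sqrt{d_k})$, so (\ref{eq:zeta}) follows from (\ref{eq:xiI}).

For (c), let $h=\tr BG_k$. By (\ref{eq:w2}), $|h'|\lesssim\rho(y_k)\beta$ on the disc. By Cauchy's estimate, $|h''|\lesssim\rho(y_k)\beta/y_k$ on the segment. The increment in (c), minus $\xi^B_{k+1}(\omega_{k+1})$, equals
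$$h(\omega_{k+1})-h(\omega_k)+\frac{\phi_k^+}ph'(\omega_{k+1})=\frac{\phi_k^+-\phi}ph'(\omega_{k+1})+O\left(\frac{|\phi|^2\beta}{p^2y_k}\rho(y_k)\right).$$
We conclude by (\ref{eq:plus}) and the identity $|\phi|^2\beta/(p^2y_k)=\sigma_k$. $\square$

\paragraph{}
Call a number $\Lambda\ge e$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\|\cE_k(\omega)\|_q\le\frac{\Lambda q}{\im\omega}\qquad\text{for all }0\le k\le p,\ \omega\in\C^+,\ q\ge\ell .
\end{equation}
Since $|\cE_k(\omega)|\le2N/\im\omega$, admissible numbers exist. From now on $\Lambda$ is the smallest one. The next lemma is the main step. It uses (\ref{eq:adm}) until the characteristic is within a factor $\Lambda$ of its final height, and loses only $\log\Lambda$ afterwards.

\begin{lemme}\label{lem:boot}
There is $C_0\ge1$, depending only on $r$ and $\kappa$, with the following property. Let $q\ge\ell$ and $U=C_0q\log\Lambda$. For any characteristic with $L_n\ge8U$, with probability at least $1-5e^{-q}$,
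$$y_n|\chi_n|\le U\qquad\text{and}\qquad\max_{k\le n}e_k\le1/4 .$$
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:boot}}
No implicit constant in this proof depends on $C_0$ or $\Lambda$. Let $k_*$ be the first index with $y_{k_*}\le\Lambda y_n$. By (\ref{eq:sigma}), $y_{k+1}\ge y_k/2$ for all $k<n$.

\emph{Step 1: deterministic weights.} Put $\theta_k=y_k\bar f_k'(\omega_k)/\im\phi$. The Schwarz--Pick lemma gives $|\theta_k|\le1$. Define
$$b=y_0(1-\theta_0),\qquad j_k=y_0\Big(1-\frac kpf_0'(\omega_0)\Big)=y_0-\theta_0(y_0-y_k)=b+\theta_0y_k .$$
The formula for $\Omega_k'$ gives $\theta_k=\theta_0y_k/j_k$. Therefore
\begin{equation}\label{eq:j}
1-\theta_k=\frac b{j_k},\qquad\frac{j_{k+1}}{j_k}=1-\sigma_k\theta_k,\qquad\max\Big(y_k,\frac{|b|}2\Big)\le|j_k|\le|b|+y_k .
\end{equation}
Set $w_k=y_{k_*}|j_k|/|j_{k_*}|$ for $k\le k_*$, and $w_k=y_k$ for $k\ge k_*$. By (\ref{eq:j}), $|j_k|/y_k$ is nondecreasing in $k$. For $k\le k_*$ we also have $|j_{k_*}|\le|j_k|+y_k\le2|j_k|$. Hence
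\begin{equation}\label{eq:wk}
y_n/2\le w_k\le y_k,\qquad w_{k+1}\le2w_k.
\end{equation}
We claim that
\begin{equation}\label{eq:det}
\sum_{k<k_*}\sigma_k\frac{w_k}{y_k}\sqrt{|1-\theta_k|}\lesssim1 .
\end{equation}
A term with $y_k\ge|b|$ is at most $\sigma_k\sqrt{|b|/y_k}$. A term with $y_k<|b|$ has $|j_k|\le4|j_{k_*}|$, so it is at most $4\sqrt2\,\sigma_ky_{k_*}/y_k$. Both families have bounded sum by (\ref{eq:sum}).

\emph{Step 2: the a priori bound.} Let $\hat e_k$ be the mean of $|\cE_k|/\beta$ over the circle $|\omega'-\omega_k|=y_k/2$, so that $e_k\le\hat e_k$. For $k<k_*$, (\ref{eq:adm}) and $L_n\ge8q$ give
$$\|\hat e_k\|_q\le2\Lambda q/L_k\le\Lambda y_n/y_k<1.$$
By Minkowski's inequality and (\ref{eq:sum}), the sum below has bounded $L^q$ norm. Thus, outside an event of probability $e^{-q}$,
\begin{equation}\label{eq:apriori}
\sum_{k<k_*}\sigma_k\big(\hat e_k+\sqrt{\hat e_k}\big)\lesssim1 .
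\end{equation}
We have $f_k-\bar f_k=f_k\bar f_k\cE_k/p$. If $e_k\le1/4$, both $|f_k|$ and $|\bar f_k|$ are $O(|\phi|)$ on the circle. Cauchy's formula then gives the first of the estimates
\begin{equation}\label{eq:cauchy}
p^{-1}f_k'(\omega_k)=\sigma_k\big(\theta_k+O(\hat e_k)\big),\qquad d_k\lesssim|1-\theta_k|+\hat e_k .
\end{equation}
The second follows from the first and Lemma \ref{lem:char}(a), because $2d_k=1-y_k\re f_k'(\omega_k)/\im f_k(\omega_k)$ by (\ref{eq:I}).

\emph{Step 3: stopping.} Let $\mathsf t$ be the first $k\le n$ with $w_k|\chi_k|>U$, and let $\mathsf t=\infty$ if there is none. For $k\le n$ with $k<\mathsf t$, (\ref{eq:wk}) gives $e_k\le2U/L_n\le1/4$. Hence, for $k<\min(\mathsf t,n)$,
$$w_{k+1}\chi_{k+1}=a_k\,w_k\chi_k+w_{k+1}\zeta_{k+1},\qquad a_k=\alpha_kw_{k+1}/w_k .$$
If $k<k_*$, then (\ref{eq:alpha}), (\ref{eq:j}), (\ref{eq:cauchy}) and $\sigma_k\le1/L_k$ give
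$$|a_k|\le|1-\sigma_k^2\theta_k^2|+O\big(\sigma_k(\hat e_k+L_k^{-1})\big)\le1+O\big(\sigma_k(\hat e_k+L_k^{-1})\big).$$
If $k\ge k_*$, then $e_k\le U/L_k$. The Schwarz--Pick lemma and Lemma \ref{lem:char}(a) give $|f_k'(\omega_k)|/p\le\sigma_k(1+\frac43e_k)$, so
$$|a_k|\le(1-\sigma_k)(1+\sigma_k)+O(\sigma_kU/L_k)\le1+O(\sigma_kU/L_k).$$
By (\ref{eq:sum}), $\sum_k\sigma_kU/L_k\le U/L_n\le1$.

Apply Lemma \ref{lem:rec} to the process $w_k\chi_k$ stopped at $\mathsf t$, divided by a constant so that its noise terms are bounded by $1$. On the event (\ref{eq:apriori}), the bounds on $a_k$ give $\Pi_n\lesssim1$. On the same event, (\ref{eq:zeta}) and (\ref{eq:cauchy}) give
$$V_n\lesssim\sum_{k<k_*}\sigma_k\frac{w_k}{y_k}\Big(\sqrt{|1-\theta_k|}+\sqrt{\hat e_k}\Big)+\sum_{k_*\le k<n}\sigma_k+\sum_{k<n}\sigma_k^{r/2}\lesssim1+\log\Lambda+\ell .$$
Here we used (\ref{eq:det}) and (\ref{eq:apriori}) for the first sum, (\ref{eq:sum}) for the second, and (\ref{eq:sigma}) for the third. So, with probability at least $1-5e^{-q}$, the stopped process never exceeds $C_1q\log\Lambda$ in modulus, where $C_1$ does not depend on $C_0$. Taking $C_0=\max(1,C_1)$ forces $\mathsf t=\infty$ on this event. $\square$

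\begin{lemme}\label{lem:scalar}
One has $\Lambda\lesssim1$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:scalar}}
Fix $n$, $\omega=x+iy$ and $q\ge\ell$, and let $U=C_0q\log\Lambda$. The function $L(s)=s\im\bar T_n(x+is)$ is the value of $L_n$ for the characteristic ending at $(n,x+is)$. It is continuous and nondecreasing. It tends to $N$ at infinity, because $\Omega_n(x+is)=is+O(1)$. We claim that
$$\PP\big(y|\cE_n(\omega)|>17U\big)\le5e^{-q}.$$
If $N\le8U$, this follows from $y|\cE_n|\le2N$. If $L(y)\ge8U$, it follows from Lemma \ref{lem:boot}. Otherwise there is $y_*>y$ with $L(y_*)=8U$. By Lemma \ref{lem:boot}, with probability at least $1-5e^{-q}$ we have $y_*|\cE_n(x+iy_*)|\le U$, and hence $y_*\im T_n(x+iy_*)\le9U$. Applying (\ref{eq:vertical}) to $T_n$ and to $\bar T_n$ proves the claim.

The claim holds for every $q\ge\ell$, so $\|y\cE_n(\omega)\|_q\le C_2q\log\Lambda$ for $q\ge\ell$, where $C_2$ depends only on $r$ and $\kappa$. By minimality, $\Lambda\le\max(e,C_2\log\Lambda)$, which bounds $\Lambda$. $\square$

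\begin{lemme}\label{lem:general}
Let $\omega=x+iy\in\C^+$ and $\cN=\int_y^{2y+2D}\rho(s)\,ds/s$. For $q\ge\ell$, with probability at least $1-11e^{-q}$,
$$|\tr B(G_p-\bar G_p)(\omega)|\lesssim q\,\cN .$$
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:general}}
Take $U$ and $L(s)$ as above, with $n=p$. Now $U\lesssim q$. Since $s\rho(s)$ is nondecreasing, $\rho(y)\le2\cN$. Let $y_*$ be the smallest $s\ge y$ such that $L(s)\ge8U$ or $s\ge D$. For $y\le s<y_*$, (\ref{eq:w2}) and Lemma \ref{lem:scalar} give
$$\|\tr B(G_p'-\bar G_p')(x+is)\|_q\le\rho(s)\left(2L(s)/s+\|\cE_p(x+is)\|_q\right)\lesssim q\rho(s)/s .$$
So moving from $\omega$ to $x+iy_*$ changes $\tr B(G_p-\bar G_p)$ by $O(q\cN)$, outside an event of probability $e^{-q}$.

Consider the characteristic ending at $(p,x+iy_*)$. We have $y_0-y_*=\im\phi\le N/(py_0)$, so $y_0-y_*\le\sqrt{N/p}\le D$. Thus all $y_k$ lie in $[y,y+2D]$. Moreover
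\begin{equation}\label{eq:tele}
\tr B(G_p-\bar G_p)(x+iy_*)=\sum_{k<p}\big[\tr BG_{k+1}(\omega_{k+1})-\tr BG_k(\omega_k)\big].
\end{equation}

Suppose first that $L(y_*)\ge8U$. By Lemma \ref{lem:boot}, all $e_k$ are at most $1/4$ outside an event of probability $5e^{-q}$. Lemma \ref{lem:char}(c) then bounds (\ref{eq:tele}) by a constant times
$$\Big|\sum_{k<p}\xi_{k+1}^B(\omega_{k+1})\bone_{e_k\le1/4}\Big|+\sum_{k<p}\sigma_k\rho(y_k)(1+y_k|\chi_k|).$$
By (\ref{eq:sum}), $\sum_k\sigma_k\rho(y_k)\le\cN$. By Lemma \ref{lem:scalar}, the second sum therefore has $L^q$ norm $O(q\cN)$. To the first sum, divided by $4\cN$, we apply Lemma \ref{lem:rec} with $a_k=1$. Here $V_p\lesssim1$ by (\ref{eq:xiB}) and Lemma \ref{lem:char}(a). Both sums are thus $O(q\cN)$ outside a further event of probability $5e^{-q}$.

Suppose now that $y_*\ge D$. At heights at least $y_*$ we have $|f_k+1|\le1$, $I_2\le1$ and $|\tr BG_k'|\le\rho(y)$. By Lemma \ref{lem:step}, the $k$th term of (\ref{eq:tele}) differs from $\xi_{k+1}^B(\omega_{k+1})$ by at most $4\rho(y)/p$. Lemma \ref{lem:rec} applies to the sum of the $\xi^B_{k+1}$ as before, again with $V_p\lesssim1$. $\square$

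\paragraph{}
We can now finish the proof of Theorem \ref{theo:main}. Let $\eta=\im z$ and choose
$$y=\eta/\tau_1,\qquad\omega=iy,\qquad Z=z\Sigma_N^{-1}-\omega I,\qquad B=\Sigma_N^{-1/2}A\Sigma_N^{-1/2}.$$
Then $\im Z\ge0$ and $G_p(\omega)=\Sigma_N^{1/2}R_N(z)\Sigma_N^{1/2}$. The point $\Omega=\omega+z\um$ lies in $\C^+$, and $G_0(\Omega)=\Sigma_N^{1/2}M_N(z)\Sigma_N^{1/2}$. Equation (\ref{eq:MP}) says that
\begin{equation}\label{eq:SM}
1+p^{-1}\tr\Sigma_NM_N(z)=-1/(z\um),
\end{equation}
that is, $f_0(\Omega)=z\um$. Hence $\Omega=\Omega_p(\omega)$, and $\tr B(G_p-\bar G_p)(\omega)=\tr A(R_N-M_N)(z)$.

It remains to bound $\cN$. For $s\ge0$,
$$\rho\big((1+s)y\big)=\frac1\eta\left\|(I+s\Sigma_N/\tau_1)^{-1/2}A(I+s\Sigma_N/\tau_1)^{-1/2}\right\|\le\frac{\|A\|}{\eta(1+s\tau_N/\tau_1)} .$$
Therefore $\eta\cN\le\|A\|\log(2+2D\tau_1/\eta)$, and also
$$\eta\cN\le\|A\|\int_0^\infty\frac{ds}{(1+s)(1+s\tau_N/\tau_1)}\le\Gamma\|A\|.$$
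Finally, $\rho(s)\le\|B\|/s$ gives $\eta\cN\le\tau_1\|B\|$. Lemma \ref{lem:general} now yields both forms of (\ref{eq:main}). Taking $A=g(\Sigma_N)$ and integrating the tail gives (\ref{eq:maing}), since $\ell\lesssim1$ when $r>2$. $\square$

\section{Proof of Theorem \ref{theo:cdf}}\label{sec:cdf}

We need two lemmas. The first is a deterministic bound. The second inverts the Stieltjes transform along circles centered at the origin, so that small eigenvalues need no separate treatment.

\begin{lemme}\label{lem:det}
For $z\in\C^+$, one has $N+z\tr M_N(z)=p(1+z\um)$ and $|1+z\um|\le\sqrt{N/p}$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:det}}
Put $c_j=\tau_j\um/(1+\tau_j\um)$. By (\ref{eq:MP}), both sides of the identity equal $\sum_jc_j$. The imaginary part of (\ref{eq:MP}) reads $\im z=|\um|^{-2}(\im\um)(1-p^{-1}\sum_j|c_j|^2)$. Hence $\sum_j|c_j|^2\le p$, and the Cauchy--Schwarz inequality gives the bound. $\square$

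\begin{lemme}\label{lem:inv}
Let $q\ge1+\log D$ and $b,K>0$. Let $\mu$ be a random finite measure on $[0,\infty)$. Let $\bar\mu$ be a nonrandom measure on $[0,b]$, of mass at most $NK$, with no atom in $(0,b]$. Suppose that
\begin{itemize}
\item[(i)] $\|m_\mu(z)-m_{\bar\mu}(z)\|_q\le K/\im z$ for all $z\in\C^+$ with $|z|\le2b$;
\item[(ii)] for all $x\in(0,b]$, each of $m_\mu(-x)$, $m_{\bar\mu}(-x)$ and $\im m_{\bar\mu}(x+ix/D)$ is at most $KD/x$.
\end{itemize}
Then $\sup_{x\ge0}|\mu([0,x])-\bar\mu([0,x])|\le Y+|\mu(\R)-\bar\mu(\R)|$, where $\|Y\|_q\lesssim K\log D$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:inv}}
Fix $x\in(0,b]$. With $z=xe^{i\vartheta}$ and $\lambda\ge0$, let
$$k(\lambda)=\frac1\pi\int_{D^{-2}}^{\pi-D^{-2}}\re\frac z{z-\lambda}\,d\vartheta,\qquad\text{where}\quad\re\frac z{z-\lambda}=\frac12+\frac{x^2-\lambda^2}{2|z-\lambda|^2}.$$
By (i), $\|\int k\,d(\mu-\bar\mu)\|_q\le\frac K\pi\int_{D^{-2}}^{\pi-D^{-2}}d\vartheta/\sin\vartheta\lesssim K\log D$.

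By the formula for the Poisson kernel, $|k|\le1$, and for $\lambda\ne x$ the integral over all of $[0,\pi]$ would give $\bone_{[0,x]}(\lambda)$. If $|\lambda-x|\ge x/D$, then $\lambda+x\le3D|\lambda-x|$, so the two omitted arcs contribute at most $2x/(D(\lambda+x))$. Consequently
$$\int|k-\bone_{[0,x]}|\,d\mu\le\frac{2x}Dm_\mu(-x)+\frac{4x}D\im m_\mu(x+ix/D),$$
and the same holds for $\bar\mu$. By (i) and (ii), both right-hand sides have $L^q$ norm $O(K)$. Thus $\|\mu([0,x])-\bar\mu([0,x])\|_q\lesssim K\log D$. Fatou's lemma extends this to $x=0$.

Choose $0=x_0\le x_1\le\cdots\le x_N=b$ with $\bar\mu((x_j,x_{j+1}])\le K$, and put $Y=K+\max_j|\mu([0,x_j])-\bar\mu([0,x_j])|$. Since $(N+1)^{1/q}\le e$, we have $\|Y\|_q\lesssim K\log D$. By monotonicity, $Y$ bounds the difference for all $x\le b$. For $x>b$, the difference lies between its value at $b$ and $\mu(\R)-\bar\mu(\R)$. $\square$

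\paragraph{}
We now prove Theorem \ref{theo:cdf}. For $A\ge0$, let $\mu_A$ place mass $u_i^*Au_i$ at each $\lambda_i$, so that $m_{\mu_A}=\tr AR_N$. We have $\im M_N>0$ and $-isM_N(is)\to I$ as $s\to\infty$. So $\tr AM_N$ is the Stieltjes transform of a measure $\bar\mu_A$, and both measures have mass $\tr A$. By linearity, $\bar\mu_A\le\|A\|\bar\mu_I$, and $\bar\mu_I$ is $N$ times the law $\bar F_N$.

We apply Lemma \ref{lem:inv} with $b=(1+\sqrt{N/p})^2\tau_1$ and $K=Cq[A]$. Condition (i) is Theorem \ref{theo:main}, since $q\ge\ell$. Condition (ii) follows from $\|A\|\le[A]$, from $\tr A\le N\|A\|$, and from the bound $|z\tr M_N(z)|\le2D$ given by Lemma \ref{lem:det}. We obtain
\begin{equation}\label{eq:kolm}
\Big\|\sup_{x\ge0}|\mu_A([0,x])-\bar\mu_A([0,x])|\Big\|_q\lesssim q[A]\log D .
\end{equation}
The choices $A=\Sigma_N$ and $A=\Sigma_N^{-1}$ give the bounds for $\Delta_N$ and $\Psi_N$. For $\Phi_N$ we take $A=\bone_{(-\infty,\tau]}(\Sigma_N)$. There are at most $N$ such nonzero projections, so the supremum over $\tau$ costs a factor $N^{1/q}\le e$. $\square$

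\section{Proof of Theorem \ref{theo:oracle}}\label{sec:oracle}

In this section constants may also depend on $c$. We first show that $\hat\mu$ is close to the unobservable measure $\mu_{\Sigma_N}$.

\begin{lemme}\label{lem:hat}
The variable $\varepsilon=\sup_{x\ge0}|\hat\mu([0,x])-\mu_{\Sigma_N}([0,x])|$ satisfies $\|\varepsilon\|_2\lesssim\Gamma\tau_1\log^2p$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:hat}}
Unless $S_N=0$, the function $pt/(p-t)$ is a real rational Pick function, equivalent to $-\tr S_N/z$ at infinity. Its poles are positive, since $0\le t\le N<p$ on $(-\infty,0]$. Computing residues shows that it equals $m_{\hat\mu}$, and that $\hat\mu$ has mass $\tr S_N$. Both conclusions are trivial when $S_N=0$.

Write $\bar\mu=\bar\mu_{\Sigma_N}$ and $t_0=N+z\tr M_N$. By (\ref{eq:SM}) and Lemma \ref{lem:det}, $m_{\bar\mu}=pt_0/(p-t_0)$ and $|t_0|\le\sqrt c\,p$. Hence $|m_{\bar\mu}|\lesssim p$, and
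\begin{equation}\label{eq:diff}
m_{\hat\mu}-m_{\bar\mu}=\frac{p^2(t-t_0)}{(p-t)(p-t_0)},\qquad t-t_0=z\tr(R_N-M_N).
\end{equation}
We also have $m_{\hat\mu}(-x)\lesssim p$ for $x>0$. With $\eta=\im z$, the inequality $|\lambda-z|\ge\eta(\lambda+|z|)/(2|z|)$ for $\lambda\ge0$ then gives $|m_{\hat\mu}(z)|\lesssim p|z|/\eta$.

Let $q\ge\ell$ and $K_0=Cq\Gamma$, with $C$ as in (\ref{eq:main}). We claim that, with probability at least $1-11e^{-q}$,
\begin{equation}\label{eq:hat}
|m_{\hat\mu}(z)-m_{\bar\mu}(z)|\lesssim K_0|z|/\eta .
\end{equation}
Put $a=(1-\sqrt c)/2$. If $2K_0\ge ap$, the deterministic bounds above suffice. Otherwise let $\eta_*=\max(\eta,2K_0|z|/(ap))$ and $z_*=\re z+i\eta_*$, so that $|z_*|\le2|z|$. By Theorem \ref{theo:main} with $A=I$, with the stated probability,
$$|t(z_*)-t_0(z_*)|\le2K_0|z|/\eta_*\le ap.$$
Then $|p-t(z_*)|\ge ap$, and (\ref{eq:diff}) is $O(K_0|z|/\eta_*)$ at $z_*$. This is (\ref{eq:hat}) if $\eta_*=\eta$. If $\eta_*>\eta$, both transforms are $O(p)=O(K_0|z|/\eta_*)$ at $z_*$, and (\ref{eq:hat}) follows from (\ref{eq:vertical}).

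Integrating the tail in (\ref{eq:hat}), we see that Lemma \ref{lem:inv} applies to $\hat\mu$ and $\bar\mu$, with $b=4\tau_1$, $q=1+\log D\ge2$ and $K\asymp q\Gamma\tau_1$. By $(H_1)$ and $(H_2)$, the difference of the masses satisfies
$$\|\tr S_N-\tr\Sigma_N\|_2\le\kappa\|\Sigma_N\|_F/\sqrt p\le\kappa\tau_1.$$
Combining this with (\ref{eq:kolm}) for $A=\Sigma_N$ proves the lemma. $\square$

\paragraph{}
To finish, identify a function $h$ with the vector $(h(l_j))_{j\le J}$, and use the inner product $(h,h')=\sum_jn_jh_jh_j'$ with norm $|\cdot|$. Put $o_j=\mu_{\Sigma_N}(\{l_j\})/n_j\in[0,\tau_1]$. Then $\|h(S_N)-\Sigma_N\|_F^2$ equals $|h-o|^2$ plus a term that does not depend on $h$. So the best nondecreasing rule $h^*$ is the projection of $o$ onto the cone of nondecreasing vectors, while $\hat h$ is the projection of $s$. The entries of such a projection are averages of the original entries. Hence $0\le h^*\le\tau_1$ and $\hat h\ge0$.

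The projection inequality $|\hat h-s|^2+|\hat h-h^*|^2\le|h^*-s|^2$ gives
$$|\hat h-o|^2-|h^*-o|^2\le2(\hat h-h^*,s-o)-|\hat h-h^*|^2 .$$
The partial sums $\sum_{i\le j}n_i(s_i-o_i)$ are at most $\varepsilon$ in modulus. Summation by parts therefore gives $|(h,s-o)|\le2\varepsilon h_J$ for every nonnegative nondecreasing $h$. Since $\hat h_J\le\tau_1+|\hat h-h^*|$, we obtain
$$|\hat h-o|^2-|h^*-o|^2\le4\varepsilon\big(2\tau_1+|\hat h-h^*|\big)-|\hat h-h^*|^2\le8\varepsilon\tau_1+4\varepsilon^2 .$$
Taking expectations, applying Lemma \ref{lem:hat} and dividing by $N$ proves Theorem \ref{theo:oracle}. $\square$

\end{document}
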